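\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\bA}{\mathbf A}
\newcommand{\bN}{\mathbf N}
\newcommand{\bH}{\mathbf H}
\newcommand{\bK}{\mathbf K}
\newcommand{\bL}{\mathbf L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\ou}{\overrightarrow{u}}
\newcommand{\ow}{\overrightarrow{w}}
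\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[An Engel-like sequence for the solvable radical]
{An Engel-like sequence\\ for the solvable radical of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Baer, an element $y$ of a finite group lies in the
nilpotent radical exactly when repeated commutation with $y$ sends
every element to $1$. We prove an analogue for the solvable radical.
There are words $w(x,y)$ and $f(x,z)$, with $f(x,1)=1$, such that $y$
lies in the solvable radical exactly when, for every $x$, iteration of
$z\mapsto f(x,z)$ sends $w(x,y)$ to $1$. This establishes, in recursive
form, a conjecture of Bandman, Borovoi, Grunewald, Kunyavski\u\i\ and
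Plotkin. The words are obtained by a probabilistic argument and are not
explicit. We also prove the conjecture of the same authors on Lie
algebras over arbitrary fields of characteristic zero, and show that in
positive characteristic no two-variable sequence describes the solvable
radical of a Lie algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper is concerned with recognizing the elements of the solvable
radical $R(G)$ of a finite group $G$ by iterating a fixed word. The
model is the following result of Baer \cite{Ba}.

\begin{theorem}\label{th:baer}
An element $y$ of a finite group $G$ belongs to the nilpotent radical
if and only if for every $x\in G$ the sequence
$[x,y],\ [[x,y],y],\dots$ reaches $1$.
\end{theorem}

Bandman, Borovoi, Grunewald, Kunyavski\u\i\ and Plotkin \cite{BBGKP}
proved a theorem of this kind for the solvable radical of a finite
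dimensional Lie algebra of characteristic zero, and conjectured one for
finite groups. Recursive sequences which detect the solvability of a
whole finite group were found in \cite{BGGKPP} and \cite{BWW}. As for
the radical, it is known that $y\in R(G)$ if and only if all subgroups
$\gen{x,y}$ are solvable \cite{GKPS}, and also if and only if any four
conjugates of $y$ generate a solvable subgroup \cite{FGG}, \cite{GGKP}.

The closest earlier result is due to Wilson \cite{Wi}: there is a
profinitely convergent sequence of two-variable words such that
$y\in R(G)$ if and only if, for each $x$, almost all of these words
vanish at $(x,y)$. That theorem provides no recursion. Nor does it say
that the vanishing of one term forces the vanishing of the following
ones, as is required of the sequences in \cite{BBGKP}. The problem of
finding an Engel-like sequence is raised again in the concluding
section of the later survey \cite{BGK}.

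We prove that such a sequence exists, and that each term can be
obtained from the preceding one by a single two-variable word
(Theorem \ref{th:main}). The proof uses the classification of finite
simple groups. As in \cite{BWW} and \cite{BGKJ}, we regard the recursion
as a dynamical system on a simple group. Our main observation concerns
maps of the form $z\mapsto V(x,zxz^{-1})$, where $x$ lies in an
anisotropic maximal torus $\bT$ of a group of Lie type. The set of $z$
which are sent into the normalizer of $\bT$ is a union of double cosets
of $\bT$. Because of this symmetry the equations of that set are
overdetermined, and for generic $V$ and $x$ an orbit which starts
outside the normalizer can never enter it. A sieve then produces one
word which serves all groups at once.

Section \ref{sec:def} contains the definitions and the statements.
Lie algebras are treated in Section \ref{sec:lie}, which is independent
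of the rest. In Section \ref{sec:red} we reduce the group case to
simple groups of bounded rank. These are studied in Section
\ref{sec:rank}, and the sequence is constructed in Section
\ref{sec:seq}.

\section{Definitions and main results}\label{sec:def}

We use the terminology of \cite{BBGKP} and \cite{BGK}. In a group,
$[a,b]=aba^{-1}b^{-1}$, and $G',G'',\dots,G^{(n)}$ are the terms of
the derived series. The free group of rank $n$ is $F_n$. A finite
simple group is always assumed non-abelian.

\begin{defn}
A sequence $\ou=u_1,u_2,\dots$ of words in $x,y$ is {\bf correct} if
$u_n(x,1)=u_n(1,y)=1$ for large $n$ and if, in every group,
$u_n(a,g)=1$ implies $u_{n+1}(a,g)=1$. It is {\bf Engel-like} if
$u_{n+1}=f(x,y,u_n)$ for a word $f$ which is independent of $n$ and
satisfies $f(x,y,1)=1$.
\end{defn}

\begin{defn}
An element $y$ of a group $G$ is {\bf $\ou$-Engel} if for each $x\in G$
there is $n$ with $u_n(x,y)=1$. The set of these elements is denoted by
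$G(\ou)$. For a Lie algebra $L$ and a sequence of Lie polynomials,
$L(\ou)$ is defined in the same way, with $0$ in place of $1$.
\end{defn}

Conjecture 2.12 of \cite{BBGKP} asks for a sequence with
$G(\ou)=R(G)$ for all finite groups $G$. Here is our main result.

\begin{theorem}\label{th:main}
There are group words $w(x,y)$ and $f(x,z)$ such that the sequence
\[
u_1=w(x,y),\qquad u_{n+1}=f(x,u_n)
\]
is correct and Engel-like, satisfies $u_n\in F_2^{(n+1)}$, and has the
property
\[
G(\ou)=R(G)\quad\text{for every finite group }G.
\]
\end{theorem}

\begin{corollary}\label{cor:lin}
For the same sequence, $G(\ou)=R(G)$ for every subgroup $G$ of
$\GL_d(K)$, where $K$ is any field and $R(G)$ is the largest solvable
normal subgroup.
\end{corollary}

For Lie algebras, \cite{BBGKP} uses two sequences. The first describes
the solvable radical $R(L)$ over every field of characteristic zero.
The second,
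\[
w_1=[x,y],\qquad w_{n+1}=[[w_n,x],[w_n,y]],
\]
was shown there to do so when the field is, in addition, algebraically
closed or uncountable. It was conjectured that this extra condition is
unnecessary, and that some sequence works in all characteristics. We
prove the first conjecture and disprove the second.

\begin{theorem}\label{th:lie}
Let $K$ be a field.

{\rm (i)} If $K$ has characteristic zero, then $L(\ow)=R(L)$ for every
finite dimensional Lie algebra $L$ over $K$.

{\rm (ii)} If $K$ has positive characteristic, there is no sequence
$\ou$ of Lie polynomials in two variables such that $L(\ou)=R(L)$ for
every finite dimensional Lie algebra $L$ over $K$.
\end{theorem}

\section{Case of Lie algebras}\label{sec:lie}

\begin{proof}[Proof of Theorem \ref{th:lie}(i)]
If $y\in R(L)$, then $w_n(x,y)\in R(L)^{(n-1)}$, so $y$ is $\ow$-Engel.

Let $y\notin R(L)$. We start with the highest root computation of
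\cite{BBGKP}. The image $\bar y$ of $y$ in some simple quotient
$\mathfrak g$ of $\bar L=L\otimes\bar K$ is nonzero. Fix a triangular
decomposition $\mathfrak g=\mathfrak g^-\oplus\mathfrak h\oplus
\mathfrak g^+$, and let $e_\gamma,h_\gamma,e_{-\gamma}$ be a standard
$\mathfrak{sl}_2$-triple for the highest root $\gamma$. The orbit of
$\bar y$ under $\Aut\mathfrak g$ spans $\mathfrak g$. We may therefore
assume that the coefficient $c$ of $e_{-\gamma}$ in $\bar y$ is nonzero.

If $v\in bh_\gamma+\mathfrak g^+$, then $[v,e_\gamma]=2be_\gamma$, and
the coefficient of $e_{-\gamma}$ in $[v,\bar y]$ is $-2bc$. By
induction,
\[
w_n(e_\gamma,\bar y)\in c_nh_\gamma+\mathfrak g^+,\qquad
c_1=c,\quad c_{n+1}=-4cc_n^2 .
\]
Hence there are $x_0\in\bar L$ and a linear form $\lambda$ on $\bar L$
with $\lambda(w_n(x_0,y))=c_n$ for all $n$.

Choose a basis of $L$. Let $\Lambda\subset\bar K$ be the ring generated
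by the structure constants, the coordinates of $x_0$, $y$, $\lambda$,
and $(2c)^{-1}$. There is a homomorphism $\varphi$ of $\Lambda$ onto a
prime field $\F_p$. Indeed, by the Nullstellensatz $\Lambda$ maps to a
finitely generated subring of a number field, and a number field has
infinitely many primes of degree one.

Take $x\in L$ with integer coordinates which have the same images under
$\varphi$ as the coordinates of $x_0$. Every $c_n$ is a unit of
$\Lambda$, so $\varphi(\lambda(w_n(x,y)))=\varphi(c_n)\ne0$. Thus
$w_n(x,y)\ne0$ for all $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lie}(ii)]
Let $p$ be the characteristic, and let $\mathfrak s$ be $K^3$ with the
vector product; this is a simple Lie algebra for every $p$. Put
\[
O=K[t_1,t_2]/(t_1^p,t_2^p),\qquad
L=(\mathfrak s\otimes O)\rtimes(K\partial_1\oplus K\partial_2),
\]
where $\partial_i=\partial/\partial t_i$. Let
$y=s\otimes t_1^{p-1}t_2^{p-1}$ with $s\ne0$. The ideal generated by
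$y$ contains $s\otimes1$, hence $\mathfrak s\otimes1$. So
$y\notin R(L)$.

Let $x\in L$ have component $\partial$ in
$K\partial_1\oplus K\partial_2$. Choose $0\ne t\in Kt_1+Kt_2$ with
$\partial t=0$. The subalgebra $I=\mathfrak s\otimes tO$ contains $y$,
is normalized by $x$, and is nilpotent because $t^p=0$. Thus $x$ and
$y$ lie in the solvable algebra $Kx+I$. If $\ou$ describes the radical
of this algebra, then $u_n(x,y)=0$ for some $n$. Since $x$ is
arbitrary, $y\in L(\ou)$, and $\ou$ does not describe $R(L)$.
\end{proof}

\begin{remark}
Algebras of this shape are familiar from Block's description of
semisimple modular Lie algebras \cite{Bl}. A failure, in characteristic
two, of the description of $R(L)$ by solvable two-generated subalgebras
is reported in \cite[Example 3.4]{TGF}.
\end{remark}

\section{Group case. Reduction to bounded rank}\label{sec:red}

Fix an integer $\ell\ge1$ and put
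\[
\tau_\ell(x,y)=(x,\ yxy^{-1},\ \dots,\ y^\ell xy^{-\ell}).
\]
By a \emph{tuple} we mean an $(\ell+1)$-tuple of elements of a finite
group. A tuple $(a_i)$ \emph{covers} $(b_i)$ if $a_i\mapsto b_i$ extends
to a homomorphism of the groups they generate. We use the same term for
pairs.

\begin{defn}\label{def:rule}
A {\bf rule} is a pair of words $(U,V)\in F_{\ell+1}''\times F_2''$.
A tuple $(a_0,\dots,a_\ell)$ is {\bf persistent} for this rule if all
the elements
\begin{equation}\label{eq:orbit}
z_1=U(a_0,\dots,a_\ell),\qquad z_{i+1}=V(a_0,z_ia_0z_i^{-1})
\end{equation}
are different from $1$.
\end{defn}

A tuple which covers a persistent tuple is persistent. We are looking
for $\ell$ and a rule such that, whenever $y\notin R(G)$, some
$\tau_\ell(x,y)$ is persistent.

For $y$ in a finite group $G$, we say that $(G,y)$ \emph{realizes} a
tuple if this tuple is covered by $\tau_\ell(x,y)$ for some $x\in G$. A
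\emph{section} of $(G,y)$ is a quotient of a subgroup containing $y$,
together with the image of $y$. Whatever is realized by a section is
realized by $(G,y)$.

We call $(G,y)$ \emph{critical of type $S$}, where $S$ is simple, if
$y\ne1$ and $G$ has a minimal normal subgroup $N\cong S^s$ with
$C_G(N)=1$ and $G=N\gen y$. Then $y$ permutes the $s$ simple factors
transitively. We identify $S$ with one of them and write
$\pi\colon N\to S$ for the projection.

\begin{lemma}\label{lem:crit}
If $y\notin R(G)$, then $(G,y)$ has a critical section whose type is a
composition factor of $G$.
\end{lemma}

\begin{proof}
The intersection of the centralizers of all non-abelian chief factors
is a solvable normal subgroup. So $y$ acts non-trivially on one such
factor, which we may assume to be a minimal normal subgroup. Let $N$ be
the product of a $\gen y$-orbit of its simple factors, chosen so that
$y$ does not centralize $N$. Take the quotient of $N\gen y$ by the
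centralizer of $N$.
\end{proof}

\begin{lemma}\label{lem:conf}
Let $(G,y)$ be critical of type $S$. There are
$\alpha_1,\dots,\alpha_\ell\in\Aut S$, with $\alpha_1\ne1$, such that
$(G,y)$ realizes $(g,\alpha_1(g),\dots,\alpha_\ell(g))$ for every
$g\in S$. If $s\ge2$, then $\alpha_1$ can be prescribed arbitrarily.
\end{lemma}

\begin{proof}
If $s=1$, let $\alpha_i$ be conjugation by $y^i$. Let $s\ge2$. Each map
$\pi_i(x)=\pi(y^ixy^{-i})$ is an isomorphism on one factor of $N$ and is
trivial on the others. The factors corresponding to $i=0$ and $i=1$ are
different. Hence there is a full diagonal embedding $\iota\colon S\to N$
with $\pi_0\iota=\mathrm{id}$ and $\pi_1\iota=\alpha_1$. Put
$\alpha_i=\pi_i\iota$ and $x=\iota(g)$.
\end{proof}

Let $\cS_m$ consist of the sporadic groups, the Tits group, the simple
alternating groups of degree at most $m$, and the simple groups of Lie
type whose ambient algebraic group has rank at most $m$.

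For every $D$ there is $m$ such that all simple sections of the groups
$\GL_D(K)$, $K$ finite, lie in $\cS_m$. Indeed, by Zassenhaus' theorem
the solvable subgroups of $\GL_D(K)$ have derived length bounded in
terms of $D$ (see \cite[Ch.~3]{We}). On the other hand, a simple group
outside $\cS_m$ involves an alternating group whose degree tends to
infinity with $m$, and so does the derived length of its Sylow
$2$-subgroups.

\begin{theorem}\label{th:red}
For every $\ell$ there is $m$ with the following property. If $G$ is
finite and $y\notin R(G)$, then either

{\rm (a)} $(G,y)$ realizes every tuple of elements of $\Alt(5)$, or

{\rm (b)} $(G,y)$ has a critical section of type $S\in\cS_m$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:crit} we may assume that $(G,y)$ is critical of type
$S\notin\cS_8$. Then $S$ is alternating or classical. Let $\alpha$ be
the automorphism of $S$ induced by $y^s$.

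If $S$ is alternating, $\alpha$ is induced by a permutation $g$. If $S$
is symplectic, unitary or orthogonal, let $\widehat S$ be the
corresponding quasisimple classical group, and $\mathcal V$ its natural
module over a finite field $K$. (Odd-dimensional orthogonal groups in
characteristic two are regarded as symplectic.) If
$S=\PSL(\mathcal V_0)$, let $\widehat S=\mathrm{SL}(\mathcal V_0)$ act on
$\mathcal V=\mathcal V_0\oplus\mathcal V_0^*$ with the hyperbolic
quadratic form. In all classical cases $\alpha$ is induced by a
semisimilarity $g$ of $\mathcal V$, which in the linear case permutes
$\{\mathcal V_0,\mathcal V_0^*\}$; see \cite[Ch.~2]{KL}. Put
\[
D_0=12(\ell+1)^2+5,\qquad D=2(\ell+1)D_0 .
\]

{\em Case} 1. The permutation $g$ has a cycle of length greater than
$D$; or there is a vector $v$, lying in $\mathcal V_0\cup\mathcal V_0^*$
in the linear case, such that $v,gv,\dots,g^Dv$ are linearly
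independent. We claim:
\begin{itemize}
\item[$(*)$] there are $P\le S$ and a homomorphism
$\theta\colon P\to\Alt(5)$ such that for any
$b_0,\dots,b_\ell\in\Alt(5)$ some $h\in S$ satisfies
$\alpha^j(h)\in P$ and $\theta(\alpha^j(h))=b_j$ for $0\le j\le\ell$.
\end{itemize}

In the classical case let $X$ be the span of the vectors
$g^{2(\ell+1)j}v$, $0\le j<D_0$. The sum $X+gX+\dots+g^\ell X$ is
direct. We choose independent vectors $v_1,\dots,v_5\in X$, one after
another, so that the span $Y$ of all $g^jv_i$, $0\le j\le\ell$, is
totally singular. The next vector is sought in a complement to the span
of the preceding ones, of dimension at least $D_0-4$. It must satisfy at
most $6(\ell+1)^2$ equations with values in $K$. Over the prime field
each of them amounts to $[K:\F_p]$ homogeneous equations of degree $1$
or $2$. The Chevalley--Warning theorem gives a nonzero solution.

Let $\Alt(5)^{\ell+1}$ act on $Y$ by permuting each of the sets
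$\{g^jv_1,\dots,g^jv_5\}$. By Witt's theorem this group is induced by a
group of isometries of $\mathcal V$. In the linear case these can be
taken in $\GL(\mathcal V_0)$, since each $g^jX$ lies in $\mathcal V_0$
or in $\mathcal V_0^*$. As $\Alt(5)^{\ell+1}$ is perfect, it is induced
by a subgroup of $\widehat S$.

Let $P$ be the subgroup of $\widehat S$ which permutes
$g^\ell v_1,\dots,g^\ell v_5$ evenly, and let $\theta$ be this action.
The group $P$ meets the centre trivially, so it embeds in $S$. An
element $h$ which permutes $g^{\ell-j}v_1,\dots,g^{\ell-j}v_5$ according
to $b_j$, for each $j$, has the property required in $(*)$. For
alternating $S$ the same argument applies with five points $v_i$ on the
long cycle for which all $g^jv_i$, $0\le j\le\ell$, are distinct.

Now let $x=\prod_{i=0}^{s-1}y^{-i}h_iy^i$ with $h_i\in S$. Then
$\pi(y^{i+sj}xy^{-i-sj})=\alpha^j(h_i)$. By $(*)$, alternative (a)
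holds.

{\em Case} 2. All cycles of $g$ have length at most $D$; or every
vector of $\mathcal V$ lies in a $g$-invariant subspace of dimension at
most $2D$. This is so whenever Case 1 does not hold.

Say that an element of $S$ has support at most $c$ if it moves at most
$c$ points, or has a preimage $\hat h\in\widehat S$ with
$\dim[\mathcal V,\hat h]\le c$. The group $S$ is generated by elements
of support at most $3$, namely $3$-cycles or long root elements. One of
them, $h$, does not commute with $y$. Put $d=[h,y]\in N$.

Since $R(G)=1$, some four conjugates $d_1,\dots,d_4$ of $d$ generate a
non-solvable group $H_0$, by the theorem of \cite{FGG}, \cite{GGKP}
quoted in the introduction. One of them is outside $R(H_0)$. After
conjugating all four, we may assume that it is $d$.

Let $H\le N$ be generated by the $\gen y$-conjugates of
$h,d_1,\dots,d_4$, and let $G_1=H\gen y$. Then $y\notin R(G_1)$, for
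otherwise $d\in R(G_1)\cap H_0\le R(H_0)$. The group $\pi(H)$ is
generated by the $\gen\alpha$-orbits of at most $9$ elements of support
at most $6$. So it moves at most $54D$ points, or it is the image of a
group $\widehat H$ with $\dim[\mathcal V,\widehat H]\le108D$. The kernel
of the action of $\widehat H$ on $[\mathcal V,\widehat H]$ is abelian,
and $H$ is a subdirect product of copies of $\pi(H)$. Hence every
non-abelian composition factor of $G_1$ is a section of $\GL_{108D}$
over a finite field. Lemma \ref{lem:crit}, applied to $(G_1,y)$,
gives (b).
\end{proof}

\section{Group case. Simple groups of bounded rank}\label{sec:rank}

In this section $\ell$ and $m$ are fixed, and $S\in\cS_m$ is
sufficiently large. Unless stated otherwise, ``large'', ``bounded'' and
the constants implied by $\ll$ depend only on $\ell$ and $m$. For the
standard facts on groups of Lie type we refer to \cite{Ca} and
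\cite{GLS}.

Write $S=(\bG^\sigma)'$, where $\bG$ is an adjoint simple algebraic
group of rank $r\le m$ over $\bar\F_p$ and $\sigma$ is a Steinberg
endomorphism. Let $\delta=\delta(m)$ be an upper bound for $\dim\bG$.
Let $q$ be the common absolute value of the eigenvalues of $\sigma^*$ on
the character lattice of a $\sigma$-stable maximal torus. Thus $q$ is a
prime power or an odd power of $\sqrt2$ or $\sqrt3$, and boundedly many
$S$ have the same $q$. Consequently
\begin{equation}\label{eq:sum}
\sum_S q^{-2}(\log q)^c<\infty\qquad\text{for every }c\ge0 .
\end{equation}
The index $|\bG^\sigma:S|$ is bounded, $|\Aut S|\ll q^{\delta+1}$, and
$q^{\dim\bH}\ll|\bH^\sigma|\ll q^{\dim\bH}$ for every connected
reductive $\sigma$-stable subgroup $\bH$.

\subsection{Choice of a torus}

\begin{lemma}\label{lem:torus}
There are a $\sigma$-stable maximal torus $\bT$, a $\sigma$-stable
subtorus $\bA\le\bT$, and a cyclic group $A=\gen a\le S\cap\bA$ with
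the following properties.

{\rm (i)} The operator $q^{-1}\sigma^*$ fixes no nonzero vector of
$X(\bT)\otimes\mathbb R$.

{\rm (ii)} The roots restrict to nonzero characters of $\bA$, and
non-proportional roots have non-proportional restrictions.

{\rm (iii)} On $X(\bA)$ we have $\sigma^*=p^\epsilon\sigma_0$, where
$q/2\le p^\epsilon\le q$. The lattice $X(\bA)$, the restricted roots and
the integer matrix $\sigma_0$ depend only on the Lie type of $S$.

{\rm (iv)} The index $|\bA^\sigma:A|$ is bounded.

{\rm (v)} With respect to a fixed norm on $X(\bA)$, every nonzero
$\chi\in X(\bA)$ restricts to a character of $A$ of order
$\gg q/\|\chi\|$.
\end{lemma}

\begin{proof}
Using the classification of maximal tori by twisted classes of the Weyl
group, choose $\bT$ so that $q^{-1}\sigma^*$ has the following
characteristic polynomial.
\[
\begin{array}{ll|ll}
A_r&(t^{r+1}-1)/(t-1)&G_2&t^2-t+1\\
{}^2A_r,\ r\text{ even}&(t^{r+1}+1)/(t+1)&
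 F_4,\ {}^2F_4,\ {}^3D_4&t^4-t^2+1\\
{}^2A_r,\ r\text{ odd}&t^r+1&E_6&t^6+t^3+1\\
B_r,\ C_r,\ {}^2D_r&t^r+1&{}^2E_6&t^6-t^3+1\\
D_r&(t^{r-1}+1)(t+1)&E_7&t^7+1\\
{}^2B_2,\ {}^2G_2&t^2+\sqrt p\,t+1&E_8&t^8-t^4+1
\end{array}
\]
This gives (i). The polynomial has no multiple roots, except in type
$D_r$ with $r$ even. Outside this case we put $\bA=\bT$.

In the exceptional case $r\ge4$, and $q^{-1}\sigma^*$ acts on the usual
basis by $\varepsilon_1\mapsto\varepsilon_2\mapsto\dots\mapsto
\varepsilon_{r-1}\mapsto-\varepsilon_1$ and
$\varepsilon_r\mapsto-\varepsilon_r$. It negates the character
\[
\chi_0=\varepsilon_1-\varepsilon_2+\dots+\varepsilon_{r-1}
+3\varepsilon_r .
\]
Put $\bA=(\ker\chi_0)^\circ$. The characteristic polynomial on $X(\bA)$
is $t^{r-1}+1$, which has no multiple roots. If a combination of two
roots has at least four nonzero coordinates, their absolute values are
equal in pairs. So $\chi_0$ is not such a combination, and (ii) follows.
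Property (iii) is clear in all cases.

Since $\sigma_0$ has distinct eigenvalues, $X(\bA)$ contains a cyclic
$\Z[\sigma_0]$-submodule of bounded index. The character group of
$\bA^\sigma$ is $X(\bA)/(\sigma^*-1)X(\bA)$. On this finite group
$\sigma_0$ acts as the inverse of $p^\epsilon$, hence as an integer.
Therefore the group has a cyclic subgroup of bounded index, and so does
$\bA^\sigma$. Intersecting with $S$ we get (iv).

Finally, if $j\chi$ is trivial on $A$ and $j\ge1$, then
$|\bA^\sigma:A|\,j\chi$ is a nonzero element of $(\sigma^*-1)X(\bA)$.
By (iii) its norm is $\gg q$. This proves (v).
\end{proof}

Put $\bN=N_\bG(\bT)$. As coordinates on $\bG$ we take the matrix entries
of the adjoint representation in a Chevalley basis attached to $\bT$.
As coordinates on $\bA$ we take a fixed basis of $X(\bA)$ and its
inverses. Then $\bG$, $\bN$ and the group operations are given by
polynomials of bounded degree. A set has \emph{bounded complexity} if it
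is defined by a Boolean combination of boundedly many equations of
bounded degree, with arbitrary coefficients in $\bar\F_p$. By quantifier
elimination for algebraically closed fields, which is uniform in the
characteristic, projections of such sets have bounded complexity.

\begin{lemma}\label{lem:count}
Let $l$ be bounded, and let $Y\subseteq\bA^l$ be a closed set defined by
equations of bounded degree. Then $|Y\cap(\bA^\sigma)^l|\ll q^{\dim Y}$.
\end{lemma}

\begin{proof}
The finite set $(\bA^\sigma)^l$ is defined by equations of degree
$\ll q$. The components of $Y$ have bounded total degree. Cut each
component of positive dimension by one of these equations which does not
vanish on it, and repeat. After at most $\dim Y$ steps only points
remain. B\'ezout's theorem gives the bound.
\end{proof}

\subsection{Subgroups containing the torus}
Put
\[
\nu=\ell(\delta+1)+2,\qquad e_j=2\nu+j\quad(1\le j\le2\nu),\qquad
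e=e_1\cdots e_{2\nu}.
\]
None of the $e_j$ divides another. For a non-empty set
$J\subseteq\{1,\dots,2\nu\}$ let $\bA_J\le\bG^J$ be the image of $\bA$
under $t\mapsto(t^{e_j})_{j\in J}$. If $|J|=1$, this is just $\bA$.

\begin{lemma}\label{lem:weights}
A closed connected subgroup $\bL\le\bG^J$ containing $\bA_J$ is
generated by a subtorus of $\bT^J$ and some root subgroups. In
particular, it is normalized by $\bT^J$.
\end{lemma}

\begin{proof}
We use \cite[Prop.~3.3.6]{CGP}. It says that if a split torus acts on a
smooth affine group and $\Sigma$ is a semigroup of characters, there is
a stable smooth connected subgroup whose Lie algebra is the sum of the
weight spaces with weights in $\Sigma$; moreover, it contains every
stable smooth connected subgroup all of whose weights are in $\Sigma$.

The roots of $\bG^J$ restrict to the characters $e_j\beta|_\bA$. By
Lemma \ref{lem:torus}(ii) and the choice of the $e_j$, none of them is a
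non-negative integer multiple of another. Hence $\Lie\bL$ is the sum of
some root spaces and of the Lie algebra of $C_\bL(\bA_J)\le\bT^J$.
Suppose the space of a root $\gamma$ occurs. Apply the quoted result to
$\bL$ and to $\bG^J$, with $\Sigma$ generated by the restriction of
$\gamma$. We obtain a one-dimensional subgroup of $\bL$ contained in the
root subgroup of $\gamma$, and hence equal to it. These root subgroups
and $C_\bL(\bA_J)^\circ$ generate a subgroup with the same Lie algebra
as $\bL$, so they generate $\bL$.
\end{proof}

In particular, $\bT$ lies in boundedly many closed connected subgroups
of $\bG$. Each of them is a product of boundedly many copies of $\bT$
and of root subgroups, so it has bounded complexity. For $z\in\bG$ put
\[
\bH_z=\gen{\bT,z\bT z^{-1}},\qquad d(z)=\dim\bH_z-r .
\]
By conjugacy of maximal tori, for a closed connected $\bH\ge\bT$ we have
\begin{equation}\label{eq:HN}
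\bH_z\le\bH\iff z\in\bH\bN .
\end{equation}
Call $z$ \emph{admissible} if $\bH_z$ is reductive and different from
$\bT$. In this case $d(z)\ge2$. Also $\bT\cap z\bT z^{-1}$, being
central in $\bH_z$, lies in the kernel of a root. Using Lemma
\ref{lem:torus}(v) for the second inequality, we get
\begin{equation}\label{eq:coset}
\dim\bT z\bT\ge r+1,\qquad |\bT^\sigma z\bT^\sigma|\gg q^{r+1}
\qquad(z\text{ admissible}).
\end{equation}

\begin{lemma}\label{lem:adm}
Every closed connected $\sigma$-stable subgroup containing $\bT$ is
reductive. Hence every $z\in\bG^\sigma\setminus\bN$ is admissible.
\end{lemma}

\begin{proof}
A non-trivial unipotent radical would be a product of root subgroups
permuted by $\sigma$, whose roots lie in an open half-space. The
operator $q^{-1}\sigma^*$ has finite order. For an invariant Euclidean
norm it would permute the unit vectors along these roots, and so fix
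their nonzero sum. This contradicts Lemma \ref{lem:torus}(i).
\end{proof}

\begin{lemma}\label{lem:flat}
Let $\bL$ be a connected algebraic group and $b\ge\dim\bL$.

{\rm (i)} If closed connected subgroups $\bL_1,\dots,\bL_i$ generate
$\bL$, then the product set $(\bL_1\cdots\bL_i)^b$ is dense in $\bL$.

{\rm (ii)} If $Y$ is irreducible and $\psi\colon Y\to\bL$ is dominant,
then every fibre of $(y_1,\dots,y_b)\mapsto\psi(y_1)\cdots\psi(y_b)$ has
codimension at least $\dim\bL$ in $Y^b$.
\end{lemma}

\begin{proof}
(i) The closures of the powers of $\bL_1\cdots\bL_i$ are irreducible.
They increase strictly until they reach a subgroup, which must be $\bL$.

(ii) On a dense open set $Y^\circ$ the fibres of $\psi$ have codimension
$\dim\bL$. This gives the bound on the part of $Y^b$ where some $y_i$
lies in $Y^\circ$. The remaining part has codimension at least $b$.
\end{proof}

The next proof adapts the fixed point ratio method of Guralnick and
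Kantor \cite{GK}. We need the following consequence of
\cite[Theorem 1]{LS} and, for $\PSL_2$, of Dickson's list of subgroups.
The maximum $\rho(S)$ of $|g^S\cap M|/|g^S|$, taken over $1\ne g\in S$
and maximal subgroups $M<S$, tends to $0$ as $q\to\infty$.

\begin{prop}\label{prop:gen}
Let $x=a^e$. Every automorphism $\alpha\ne1$ of $S$ has an
$S$-conjugate $\beta$ such that $\gen{x,\beta(x)}=S$.
\end{prop}

\begin{proof}
We first show that $x$ lies in boundedly many maximal subgroups $M$ of
$S$. Let $\bH$ be generated by the tori $g\bT g^{-1}$, $g\in M$, and
suppose that $\bH=\bG$. By Lemma \ref{lem:weights} the tori
$g\bA g^{-1}$, $g\in M$, generate a normal subgroup, hence $\bG$. At
most $\delta$ of them suffice. By Lemma \ref{lem:flat} there are a
bounded $l$ and $g_1,\dots,g_l\in M$ such that all fibres of
\[
\bA^l\to\bG,\qquad (t_i)\mapsto\prod_i g_it_ig_i^{-1},
\]
have codimension at least $\dim\bG$. This map takes $\gen x^l$ into $M$,
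and $\gen x$ has bounded index in $\bA^\sigma$. Lemma \ref{lem:count}
gives $|M|\gg q^{\dim\bG}$. But a large simple group has no proper
subgroup of bounded index.

Hence $\bH\ne\bG$. If $S$ normalized $\bH$, the normal subgroup
$S\cap\bH\ni x$ would be all of $S$, whereas
$|\bH^\sigma|\ll q^{\dim\bG-1}$. So $M=N_S(\bH)$, and there are
boundedly many possibilities for $\bH$.

Choose $\beta$ uniformly in the class $\alpha^S$. If
$\gen{x,\beta(x)}\ne S$, then $\beta(M_1)=M$ for some maximal subgroups
$M,M_1$ containing $x$. Let $\eta$ be the probability of this equality
for given $M,M_1$. If it holds for two independent choices
$\beta,\beta_1$, then $\beta_1\beta^{-1}\in N_S(M)=M$. The distribution
of $\beta_1\beta^{-1}\in S$ is invariant under conjugation, so
\[
\eta^2\le|\alpha^S|^{-1}+\rho(S).
\]
Here $|\alpha^S|$ is the index of a proper subgroup of $S$. Thus
$\eta\to0$ uniformly as $q\to\infty$. Summing over the boundedly many
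pairs $M,M_1$ finishes the proof.
\end{proof}

\subsection{A family of words}
Let $b=\nu\delta$ and $k=8b^2$. Form the product of $b$ double
commutators $[[P_1,P_2],[P_3,P_4]]$, where each of the $4b$ entries is a
product of $b$ factors $t\cdot zt'z^{-1}$, and all the variables $t,t'$
which occur are distinct. Denote this word by $W(t_1,\dots,t_k;z)$. For
$n\in\Z^k$ let $W_n(u,v)\in F_2''$ be obtained by replacing each plain
$t_i$ by $u^{n_i}$ and each $zt_iz^{-1}$ by $v^{n_i}$. Thus
\[
W_n(g,zgz^{-1})=W(g^n;z),\qquad g^n:=(g^{n_1},\dots,g^{n_k}).
\]
From now on $J$ denotes a subset of $\{1,\dots,2\nu\}$ of size $\nu$,
and $x_j=a^{e_j}$.

\begin{prop}\label{prop:W}
For $j\in J$ let $z_j\in\bG$ be admissible and $g_j\in\bG$ arbitrary.
Then
\[
\{t\in\bA^k:\ g_jW(t^{e_j};z_j)\in\bN\text{ for all }j\in J\}
\]
has codimension at least $\sum_jd(z_j)$. If $n$ is uniformly distributed
modulo $|A|$, then
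\begin{equation}\label{eq:W}
\Pr\bigl[g_jW_n(x_j,z_jx_jz_j^{-1})\in\bN\text{ for all }j\in J\bigr]
\le C_1\prod_{j\in J}q^{-d(z_j)},
\end{equation}
where $C_1$ depends only on $\ell$ and $m$.
\end{prop}

\begin{proof}
Let $z=(z_j)$, $\bH=\prod\bH_{z_j}$, $\bK=[\bH,\bH]$ and
$\bL=\gen{\bA_J,z\bA_Jz^{-1}}$. By Lemma \ref{lem:weights}, $\bL$ is
normalized by $\bT^J$ and by $z\bT^Jz^{-1}$, so it is normal in $\bH$.
Since $\bA_J$ acts non-trivially on every root subgroup of $\bH$, the
group $\bL$ contains all of them. Thus $\bK\le\bL\le\bH$.

Consider the map $t\mapsto(W(t^{e_j};z_j))_j$ from $\bA^k$ to $\bK$. By
Lemma \ref{lem:flat}(i) each entry $P_i$ defines a dominant map to
$\bL$. By Borel's theorem \cite{Bo} a non-trivial word map on a
connected semisimple group is dominant. Hence each double commutator
defines a dominant map to $\bK$. By Lemma \ref{lem:flat}(ii) all fibres
of our map have codimension at least $\dim\bK$.

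The set in question is empty or is the preimage of a coset of
$\bK\cap\bN^J$, and this subgroup has codimension $\sum d(z_j)$ in
$\bK$. This proves the first assertion. The set is defined by equations
of bounded degree, and $a^n$ is uniformly distributed in $A^k$. So
\eqref{eq:W} follows from Lemmas \ref{lem:count} and
\ref{lem:torus}(iv).
\end{proof}

\subsection{Random rules}
A \emph{configuration} is a list $\alpha=(\alpha_1,\dots,\alpha_\ell)$
of automorphisms of $S$ with $\alpha_1\ne1$. We write
$\alpha[g]=(g,\alpha_1(g),\dots,\alpha_\ell(g))$. A rule \emph{fails for
$S$} if there is a configuration $\alpha$ such that no tuple
$\alpha[g]$, $g\in S$, is persistent.

This property of $\alpha$ is preserved when all $\alpha_i$ are
conjugated by the same element of $S$. By Proposition \ref{prop:gen} we
may therefore restrict ourselves to \emph{normalized} configurations,
those with $\gen{a^e,\alpha_1(a^e)}=S$. As $S\not\le\bN$, they satisfy
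\begin{equation}\label{eq:norm}
\alpha_1(a^e)\notin\bN,\qquad \alpha_1(x_j)\notin\bN,\qquad
\gen{x_j,\alpha_1(x_j)}=S\quad\text{for all }j .
\end{equation}

Call a pair $(g,h)$ \emph{safe} for $V$ if the sequence $z_1=V(g,h)$,
$z_{i+1}=V(g,z_igz_i^{-1})$ never reaches $1$. Note that $1$ is a fixed
point of this recursion, because $V(g,g)=1$.

\begin{lemma}\label{lem:random}
Let $(U,V)$ be a random rule. Let $\cP\subseteq S\times S$ be an
$\Aut S$-invariant set of pairs which are safe for every value of $V$.
Suppose that for every $J$:

{\rm (a)} for every normalized configuration $\alpha$,
\[
\Pr\bigl[U(\alpha[x_j])\in\bN\text{ for all }j\in J\bigr]
\le\lambda q^{-\nu};
\]

{\rm (b)} whenever $z_j\in\bG^\sigma\setminus\bN$ and
$(x_j,z_jx_jz_j^{-1})\notin\cP$ for all $j\in J$,
\[
\Pr\bigl[V(x_j,z_jx_jz_j^{-1})\in\bN\text{ for all }j\in J\bigr]
\le\lambda\prod_{j\in J}q^{-d(z_j)} .
\]
Then the rule fails for $S$ with probability at most
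$C_2\lambda q^{-2}$, where $C_2$ depends only on $\ell$ and $m$.
\end{lemma}

\begin{proof}
Suppose that a normalized configuration $\alpha$ witnesses failure. For
each $j\le2\nu$ the sequence \eqref{eq:orbit} attached to $\alpha[x_j]$
reaches $1$. Looking at its first term in $\bN$, we see that either
\begin{itemize}
\item[$(1_j)$] $U(\alpha[x_j])\in\bN$, or
\item[$(2_j)$] $V(x_j,zx_jz^{-1})\in\bN$ for some
$z\in\bG^\sigma\setminus\bN$ with $(x_j,zx_jz^{-1})\notin\cP$.
\end{itemize}
One of the two alternatives holds for all $j$ in some $J$.

There are $\ll q^{\ell(\delta+1)}=q^{\nu-2}$ configurations. By (a), the
first alternative contributes $\ll\lambda q^{-2}$.

The conditions on $z$ in $(2_j)$ depend only on the double coset
$\bT^\sigma z\bT^\sigma$. By \eqref{eq:HN}, each of the boundedly many
groups $\bH$ equals $\bH_z$ for $\ll q^{\dim\bH}$ elements
$z\in\bG^\sigma$. By \eqref{eq:coset}, the sum of $q^{-d(z)}$ over
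representatives of the double cosets in $\bG^\sigma\setminus\bN$ is
therefore $\ll q^r/q^{r+1}=q^{-1}$. By (b), the second alternative
contributes $\ll\lambda q^{-\nu}$.
\end{proof}

For a rule $(U,V)$ and $n\in\Z^k$ define the \emph{perturbed rule}
\begin{equation}\label{eq:pert}
U_n=U(a_0,\dots,a_\ell)\,W_n(a_0,a_1a_0a_1^{-1}),\qquad V_n=V\,W_n .
\end{equation}
From \eqref{eq:W}, \eqref{eq:norm} and Lemma \ref{lem:adm} we get the
following.

\begin{corollary}\label{cor:unif}
If $(U,V)$ is any fixed rule and $n$ is uniformly distributed modulo
$|A|$, then $(U_n,V_n)$ satisfies inequalities {\rm (a)} and {\rm (b)}
of Lemma \ref{lem:random} with $\lambda=C_1$, whatever $\cP$ is.
\end{corollary}

It is essential that $C_1$ does not depend on the lengths of $U$ and
$V$. However, a random integer vector cannot be uniform modulo
infinitely many numbers $|A|$. For very large $q$ we need another
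estimate, in which the constants may depend on the rule. Put
$\Omega(E,Z)=\{E,2E,\dots,ZE\}^k$.

\begin{prop}\label{prop:tail}
Fix a rule $(U,V)$, an integer $E\ge1$ and $\eta>0$. There is $Q_2$ such
that, for all sufficiently large $Z$, the proportion of
$n\in\Omega(E,Z)$ for which $(U_n,V_n)$ fails for some $S\in\cS_m$ with
$|S|>Q_2$ is less than $\eta$.
\end{prop}

The following lemma will take care of field automorphisms.

\begin{lemma}\label{lem:sparse}
Fix $B$. The integers of the form $\sum_{i=1}^Bc_ip^{j_i}$, where $p$ is
any prime, $j_i\ge0$, $c_i\in\Z$ and $|c_i|\le B$, have density zero.
\end{lemma}

\begin{proof}[Proof of the lemma]
Consider a nonzero such integer of absolute value at most $Z$. Take a
representation with the least number of nonzero terms, ordered so that
$j_1\ge j_2\ge\cdots$. The sum of the first $i$ terms is a nonzero
multiple of $p^{j_i}$. Hence $p^{j_i}\le Z+B^2p^{j_{i+1}}$, and the last
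power is at most $Z$. So all the powers are at most $CZ$, with $C=C(B)$.
A prime $p\le\sqrt Z$ thus accounts for $O((\log Z)^B)$ integers, and a
prime between $\sqrt Z$ and $CZ$ for $O(1)$ integers. All larger primes
together account for $O(1)$ integers. The total is $o(Z)$.
\end{proof}

\begin{proof}[Proof of the proposition]
In this proof bounds may depend on $U$, $V$ and $E$ as well, but not on
$S$, $n$ or $Z$.

{\em Step} 1. {\em Characters.} Let $\Xi\subset X(\bA)$ consist of $0$
and of the restrictions of the characters $p^j\beta$, where $\beta$ is a
root and $1\le p^j\le2q$. Then $\Xi=-\Xi$ and $|\Xi|\ll\log q$. We claim
that for $\varphi\in\Aut S$ the matrix entries of $\varphi(g)$, as
functions of $g\in A$, are linear combinations of elements of $\Xi$.

Indeed, $\varphi$ is a product of inner-diagonal, graph and field
automorphisms, so it extends to an isogeny of $\bG$. The composition of
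this isogeny with the adjoint representation has weights $0$ and
$p^j\beta$ on $\bT$. For each root $\beta$ there is a root $\beta_1$
with $\sigma^*\beta_1=q_\beta\beta$, where $q_\beta$ is a power of $p$
and $1<q_\beta\le2q$. On $\bT^\sigma$ the characters $q_\beta\beta$ and
$\beta_1$ coincide. This allows us to lower $p^j$ until $p^j\le2q$.

A \emph{$D$-relation} for $S$ is a condition on $n$ of the form
\begin{equation}\label{eq:rel}
n_1\chi_1+\dots+n_k\chi_k=\xi\quad\text{on }A,
\end{equation}
where $\chi_i\in X(\bA)$ are not all zero, $\|\chi_i\|\le D$, and $\xi$
is a sum of at most $D$ elements of $\Xi$. It \emph{involves} $i$ if
$\chi_i\ne0$.

{\em Step} 2. {\em There is a bounded $D$ such that, if $(U_n,V_n)$
fails for $S$, then for each $i\le k$ the vector $n$ satisfies a
$D$-relation not involving $i$.}

Let $Y\subseteq\bG^{\ell+1}\times\bA^k$ consist of the points
$(g_0,\dots,g_\ell;t)$ such that for every $j\le2\nu$ at least one of
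the following holds:
\begin{itemize}
\item[$(1_j)$]
$U(g_0^{e_j},\dots,g_\ell^{e_j})\,W(t^{e_j};g_1^{e_j})\in\bN$;
\item[$(2_j)$]
$V(g_0^{e_j},zg_0^{e_j}z^{-1})\,W(t^{e_j};z)\in\bN$ for some admissible
$z\in\bG$.
\end{itemize}
By \eqref{eq:HN}, $Y$ has bounded complexity. Let $\alpha$ be a
normalized configuration witnessing failure. For $g\in A$ none of the
tuples $\alpha[g^{e_j}]$ is persistent. Arguing as in Lemma
\ref{lem:random}, we get
\begin{equation}\label{eq:inY}
(\alpha[g];g^n)\in Y\qquad\text{for all }g\in A .
\end{equation}

Let $g\in A$ satisfy $\alpha_1(g)^e\notin\bN$. We claim that the fibre
of $Y$ over $\alpha[g]$ has codimension at least $\nu$ in $\bA^k$. At
each of its points one of the alternatives holds for all $j$ in some
$J$. The elements $\alpha_1(g)^{e_j}$ are admissible, so for the first
alternative the claim follows from Proposition \ref{prop:W}.

For the second, fix the groups $\bH_j=\bH_{z_j}$, $j\in J$, and consider
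the set of all $(t,(z_j))$ satisfying these equalities and the
conditions in $(2_j)$. By \eqref{eq:HN} and Proposition \ref{prop:W},
its dimension is at most
\[
\sum_j\dim\bH_j+k\dim\bA-\sum_j(\dim\bH_j-r)=k\dim\bA+\nu r .
\]
The conditions are invariant under replacing $z_j$ by any element of
$\bT z_j\bT$. By \eqref{eq:coset}, the non-empty fibres over $t$ have
dimension at least $\nu(r+1)$. The claim follows.

Let $Y_i$ be the projection of $Y$ which forgets $t_i$. As
$\nu>\dim\bA$, the fibre of $Y_i$ over such an $\alpha[g]$ is not dense
in $\bA^{k-1}$. The set $Y_i$ is defined by a Boolean combination of
equations $P=0$, $P\in\cF$, where $\cF$ is a bounded set of polynomials
of bounded degree. By \eqref{eq:norm} there is a polynomial $\Delta$ of
bounded degree on $\bG^{\ell+1}$ which vanishes whenever $g_1^e\in\bN$,
and does not vanish at $\alpha[a]$.

For $g\in A$ let $\cF(g)$ be the set of $P\in\cF$ for which
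$P(\alpha[g];\cdot)$ is not identically zero on $\bA^{k-1}$. Among the
$g\in A$ with $\Delta(\alpha[g])\ne0$ choose $g_*$ for which $\cF(g_*)$
is maximal under inclusion. Put
\[
\Pi=\Delta\prod_{P\in\cF(g_*)}P .
\]
Suppose $\Pi(\alpha[g];t)\ne0$ for some $g\in A$ and $t\in\bA^{k-1}$.
Then $\cF(g)=\cF(g_*)$ by maximality. So $t$ satisfies exactly the same
equations $P(\alpha[g];\cdot)=0$, $P\in\cF$, as all points of a dense
open set. Since the fibre is not dense, $(\alpha[g];t)\notin Y_i$.
Comparing with \eqref{eq:inY}, we conclude that $\Pi(\alpha[g];g^n)=0$
for all $g\in A$.

Now expand
\[
\Pi(\alpha[g];t)=\sum_\chi\phi_\chi(g)\,\chi_1(t_1)\cdots\chi_k(t_k),
\]
where $\chi=(\chi_1,\dots,\chi_k)$ runs over a bounded subset of
$X(\bA)^k$ with $\chi_i=0$. By Step 1 each $\phi_\chi$ is a linear
combination of characters of $A$ which are sums of boundedly many
elements of $\Xi$. Not all $\phi_\chi$ are zero, since
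$\Pi(\alpha[g_*];\cdot)\ne0$. The sum vanishes on $A$ after the
substitution $t=g^n$. By linear independence of characters, two
characters arising from different indices $\chi\ne\chi'$ must then
coincide on $A$. This is a relation \eqref{eq:rel} with coefficients
$\chi-\chi'$, as required.

{\em Step} 3. {\em Groups with $q\le Z$.} Let $n$ be uniform in
$\Omega(E,Z)$. If the rule fails for $S$, then $n$ satisfies a
$D$-relation involving some $i$. By Step 2 it also satisfies one which
does not involve $i$, and involves some $i'$. By Lemma
\ref{lem:torus}(v), a relation involving $i$ confines $n_i/E$, for fixed
values of the other coordinates, to one residue class modulo a number
$\gg q$. As $q\le Z$, this has probability $\ll q^{-1}$. Choosing
$n_{i'}$ and then $n_i$ last, we see that the two relations hold
together with probability $\ll q^{-2}$. There are $\ll(\log q)^{2D}$
pairs of relations. By \eqref{eq:sum} we can choose $Q_2$, independently
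of $Z$, so that the groups with $|S|>Q_2$ and $q\le Z$ contribute less
than $\eta/2$.

{\em Step} 4. {\em Groups with $q>Z$.} Suppose \eqref{eq:rel} holds, and
let $c=|\bA^\sigma:A|$. Then
\[
c\Bigl(\sum_i n_i\chi_i-\xi\Bigr)=(p^\epsilon\sigma_0-1)\mu
\]
for some $\mu\in X(\bA)$. The left side has norm $\ll q$, so $\mu$ is
bounded. Take a coordinate in which some $\chi_i$ is nonzero. We find
that one of boundedly many nonzero integral linear forms in $n$ takes a
value of the shape described in Lemma \ref{lem:sparse}, with $B$
bounded. This conclusion no longer refers to $S$. Such a form has values
$\ll Z$ and takes each value with probability at most $1/Z$. Hence all
groups with $q>Z$ together contribute $o(1)$ as $Z\to\infty$.
\end{proof}

\section{Group case. Construction of the sequence}\label{sec:seq}

It remains to deal with the small simple groups, and to do so without
disturbing the estimates for the large ones.

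\subsection{Viable tuples}

\begin{defn}
A pair $(g,h)$ in a finite group is {\bf stable} if $g\ne h$ and
$h=zgz^{-1}$ for some $z\in\gen{g,h}''$. A tuple $(a_0,\dots,a_\ell)$ is
{\bf viable} if $(a_0,h)$ is stable for some
$h\in\gen{a_0,\dots,a_\ell}$.
\end{defn}

If $(g,h)$ is stable and $L=\gen{g,h}$, then $L/L''$ is cyclic, so
$L'=L''\ne1$.

\begin{lemma}\label{lem:lift}
A tuple which covers a viable tuple is viable.
\end{lemma}

\begin{proof}
Let $(\bar a_0,\bar h)$ be a stable pair in the quotient, with
conjugating element $\bar z$. In the group generated by the covering
tuple choose a subgroup $L$ which is minimal among those containing
$a_0$ and mapping onto $\gen{\bar a_0,\bar h}$. Lift $\bar z$ to
$z\in L''$. By minimality $\gen{a_0,za_0z^{-1}}=L$, so
$(a_0,za_0z^{-1})$ is stable.
\end{proof}

We shall use \cite[Theorem 3(i)]{BGH}, which for simple groups goes back
to \cite{GK}. It implies that if $G\not\cong\Sym(6)$ is almost simple
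with socle $S$ and $G/S$ is cyclic, then $G$ has a conjugacy class
$\mathcal C$ such that every non-trivial element generates $G$ together
with some element of $\mathcal C$. In particular, each $x\in\mathcal C$
generates $G$ together with a conjugate $h$. Then $G=S\gen x$, so $h$ is
conjugate to $x$ under $S=G''$. Thus $(x,h)$ is stable.

\begin{prop}\label{prop:window}
There is $\ell\ge1$ such that for every finite group $G$ and every
$y\notin R(G)$ the tuple $\tau_\ell(x,y)$ is viable for some $x\in G$.
\end{prop}

\begin{proof}
A viable tuple remains viable when further entries are appended. Apply
Theorem \ref{th:red} with $\ell=1$, and let $m$ be the resulting bound.
In case (a) we are done by Lemma \ref{lem:lift}, since $\Alt(5)$
contains a stable pair. By the same lemma we may now assume that $(G,y)$
is critical of type $S\in\cS_m$. If $s\ge2$, Lemma \ref{lem:conf} shows
that $(G,y)$ realizes a stable pair of $S$.

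Let $s=1$ and let $S$ be large. By Proposition \ref{prop:gen} some
conjugate $x$ of $a^e$ satisfies $\gen{x,yxy^{-1}}=S$. The same
proposition, applied to an inner automorphism, shows that $x$ generates
$S$ together with an $S$-conjugate. So $\tau_1(x,y)$ is viable.

Finitely many almost simple groups $G$ remain. If $G=\Sym(6)$, then $y$
is odd, and either $y$ or its image under an outer automorphism fixes a
point. In this case we replace $G$ by a subgroup isomorphic to $\Sym(5)$
containing $y$. Now choose $x\in\mathcal C$ with $\gen{x,y}=G$. If
$\ell\ge|G|$, the entries of $\tau_\ell(x,y)$ generate the normal
closure of $x$, which is $G$. Hence this tuple is viable.
\end{proof}

The next lemma is a variant of P.~Hall's observation that distinct
simple quotients of a group are independent \cite{Ha}.

\begin{lemma}\label{lem:hall}
Let $K_1,\dots,K_l$ be pairwise incomparable normal subgroups of finite
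index in a group $F$. Suppose that each $F/K_i$ has a unique minimal
normal subgroup $M_i$, and that $M_i$ is non-abelian. Let $N$ be an
intersection of finitely many normal subgroups, none of which lies in
any $K_i$. Then the image of $N$ in $\prod F/K_i$ contains $\prod M_i$.
\end{lemma}

\begin{proof}
The image in $F/K_i$ of a normal subgroup not contained in $K_i$
contains $M_i$. If the images of two normal subgroups contain $M_i$, the
image of their intersection contains $[M_i,M_i]=M_i$. Hence the image of
$N\cap\bigcap_{j\ne i}K_j$ in $F/K_i$ contains $M_i$.
\end{proof}

Call a stable pair, or a viable tuple, \emph{minimal} if its image in
every proper quotient of the group it generates is no longer stable,
respectively viable. Every stable pair or viable tuple covers a minimal
one. The \emph{kernel} of a pair or tuple is the kernel of the
corresponding homomorphism from the free group. Distinct kernels of
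minimal stable pairs are incomparable, and the same is true for minimal
viable tuples.

These kernels satisfy the hypotheses of Lemma \ref{lem:hall}. If $(g,h)$
is a minimal stable pair, all proper quotients of $L=\gen{g,h}$ are
cyclic. So $L'=L''$ is the unique minimal normal subgroup. For a minimal
viable tuple generating a group $H$, let $h=za_0z^{-1}$ be as in the
definition. In every proper quotient of $H$ the images of $a_0$ and $h$
coincide, so the image of $z$ is $1$. Thus $H$ has a unique minimal
normal subgroup, and it contains $z$. It then contains $ha_0^{-1}$, and
hence the non-trivial perfect group $\gen{a_0,h}'$.

\subsection{The sieve}
The division into small, medium and large ranges in the next proof is in
the spirit of Poonen's sieve \cite{Po}.

\begin{theorem}\label{th:sieve}
For any $\ell$ and $m$ there are $Q\ge60$ and a rule such that

{\rm (i)} if $S$ is simple and $|S|\le Q$, every viable tuple in
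$\Aut S$ is persistent;

{\rm (ii)} the rule does not fail for any $S\in\cS_m$ with $|S|>Q$.
\end{theorem}

\begin{proof}
Sums below are over $S\in\cS_m$. By \eqref{eq:sum} we can choose
$Q\ge60$ so that Section \ref{sec:rank} applies when $|S|>Q$, and
\begin{equation}\label{eq:Q}
C_1C_2\sum_{|S|>Q}q^{-2}<\tfrac14 .
\end{equation}

{\em Step} 1. {\em Small groups.} Let $\cX$ be the finite family of all
quotients of subgroups of the groups $\Aut S$, where $S$ is simple and
$|S|\le Q$. Outer automorphism groups of simple groups are solvable, so
the non-abelian composition factors of groups in $\cX$ have order at
most $Q$. Let $E$ be a common multiple of the exponents of the groups in
$\cX$.

Let $K_1,\dots,K_l$ be the distinct kernels of minimal stable pairs in
groups of $\cX$, and let $M_i$ be the image of $F_2''$ in $F_2/K_i$. By
Lemma \ref{lem:hall} with $N=F_2''$, there is $V^0\in F_2''$ such that
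$V^0(g,h)$ conjugates $g$ to $h$ for each of these pairs $(g,h)$. Call a
pair in any finite group \emph{protected} if it covers one of them.

In the same way there is $U^0\in F_{\ell+1}''$ such that, for every
minimal viable tuple in a group of $\cX$, the element
$z=U^0(a_0,\dots,a_\ell)$ makes $(a_0,za_0z^{-1})$ stable.

Let $K_0$ be the intersection of the kernels of all pairs in groups of
$\cX$. Put
\[
I=F_2''\cap K_1\cap\dots\cap K_l,\qquad I_0=F_2''\cap K_0 .
\]
We consider the rules $(U_n,V_n)$ of \eqref{eq:pert}, where
\begin{equation}\label{eq:family}
U=U^0\cdot\kappa_0(a_0,a_1),\quad V=V^0\kappa,\qquad
\kappa_0\in I_0,\quad\kappa\in I,\quad n\in(E\Z)^k .
\end{equation}
On a minimal stable pair in a group of $\cX$ the word $V_n$ agrees with
$V^0$, so its iteration is constant and non-trivial. Hence all protected
pairs are safe for $V_n$. Further, $U_n$ agrees with $U^0$ on the groups
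of $\cX$, and all stable pairs in these groups are protected. So the
minimal viable tuples in $\cX$ are persistent. It follows that every
rule of our family satisfies (i).

{\em Step} 2. {\em The random choice.} Choose $Q_1\ge Q$ with
\begin{equation}\label{eq:Q1}
C_1C_2E^k\sum_{|S|>Q_1}q^{-2}<\tfrac14 .
\end{equation}
Let $N_0$ be the intersection of all normal subgroups of index at most
$Q_1$ in $F_2$. Fix transversals for $I_0\cap N_0$ in $I_0$ and for
$I\cap N_0$ in $I$. They give finitely many rules $(U,V)$ in
\eqref{eq:family}. Choose $Q_2\ge Q_1$ and $Z$ so that the conclusion of
Proposition \ref{prop:tail} holds for all of them with $\eta=1/4$. We
may take $Z$ divisible by $|A|$ for all $S$ with $Q<|S|\le Q_2$.

Choose $\kappa_0$ and $\kappa$ in the transversals and $n$ in
$\Omega(E,Z)$, uniformly and independently. With probability greater
than $3/4$ the rule $(U_n,V_n)$ fails for no $S$ with $|S|>Q_2$. To the
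other groups we apply Lemma \ref{lem:random}, taking for $\cP$ the set
of protected pairs.

{\em Step} 3. {\em Groups with $Q_1<|S|\le Q_2$.} The residue of $n$ is
uniform on a subgroup of index at most $E^k$ in $(\Z/|A|\Z)^k$. By
Corollary \ref{cor:unif}, applied for each fixed $\kappa_0,\kappa$, the
hypotheses of Lemma \ref{lem:random} hold with $\lambda=C_1E^k$. By
\eqref{eq:Q1} the probability of a failure in this range is less than
$1/4$.

{\em Step} 4. {\em Groups with $Q<|S|\le Q_1$.} Here the divisibility of
$n$ by $E$ may destroy its equidistribution, and we use $\kappa_0$ and
$\kappa$ instead. We show that the hypotheses of Lemma \ref{lem:random}
hold with $\lambda=C_1$.

For (b), take unprotected pairs $(x_j,z_jx_jz_j^{-1})$, $j\in J$. Let
$\Gamma\le S^J$ be the image of $F_2''$ under evaluation at these pairs,
and let $N$ be the kernel of $F_2''\to\Gamma$. The kernel of an
unprotected pair lies in no $K_i$, $1\le i\le l$. By Lemma
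\ref{lem:hall}, $N$ maps onto $\prod M_i=F_2''/I$. Thus $NI=F_2''$, that
is, $I$ maps onto $\Gamma$. So the value of $\kappa$ is uniform in
$\Gamma$, and for each fixed $n$ the same is true of $\kappa W_n$.
Therefore the probability in (b) does not depend on the distribution of
$n$. We may compute it with $n$ uniform modulo $|A|$, and then Corollary
\ref{cor:unif} applies for each fixed $\kappa$.

For (a), let $\Gamma\le S^J$ be the image of $F_2$ under evaluation at
the pairs $(x_j,\alpha_1(x_j))$, $j\in J$. By \eqref{eq:norm} it is a
subdirect product, hence isomorphic to a direct power of $S$. The group
$F_2/K_0$ is a subdirect product of groups in $\cX$, so $S$ is not among
its composition factors. Hence $K_0$ maps onto $\Gamma$, and so does
$I_0\ge K_0''$. For each fixed $n$ the value of
$\kappa_0(a_0,a_1)W_n(a_0,a_1a_0a_1^{-1})$ is thus uniform in $\Gamma$.
Again we may take $n$ uniform modulo $|A|$ and apply Corollary
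\ref{cor:unif}.

By \eqref{eq:Q} the probability of a failure in this range is less than
$1/4$. Adding the three ranges, we see that (ii) holds with probability
greater than $1/4$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $\ell$ from Proposition \ref{prop:window}, then $m$ from Theorem
\ref{th:red}, and then $Q$ and a rule $(U,V)$ from Theorem
\ref{th:sieve}. Put
\[
w(x,y)=U(x,yxy^{-1},\dots,y^\ell xy^{-\ell}),\qquad
f(x,z)=V(x,zxz^{-1}).
\]
Then $w\in F_2''$ and $f(x,1)=1$, so the sequence is correct and
Engel-like. If $z$ lies in a normal subgroup $N$, then
$\gen{x,zxz^{-1}}'\le N$, and so $f(x,z)\in N'$. By induction
$u_n\in F_2^{(n+1)}$.

If $y\in R(G)$, then $\gen{x,y}$ is solvable for every $x$. Hence
$u_n(x,y)=1$ for large $n$.

Let $y\notin R(G)$. The values $u_n(x,y)$ form the sequence
\eqref{eq:orbit} attached to $\tau_\ell(x,y)$. So it is enough to show
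that $(G,y)$ realizes a persistent tuple. In case (a) of Theorem
\ref{th:red} it realizes a viable tuple in $\Alt(5)$, which is
persistent by Theorem \ref{th:sieve}(i). In case (b) we may assume that
$(G,y)$ is critical of type $S\in\cS_m$.

If $|S|>Q$, apply Lemma \ref{lem:conf} and Theorem \ref{th:sieve}(ii).
If $|S|\le Q$ and $s\ge2$, Lemma \ref{lem:conf} realizes a tuple in $S$
whose first two entries form a stable pair. If $|S|\le Q$ and $s=1$,
then $G\le\Aut S$, and some $\tau_\ell(x,y)$ is viable by Proposition
\ref{prop:window}. In the last two cases the tuple is persistent by
Theorem \ref{th:sieve}(i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lin}]
We pass to finite quotients as in \cite{GKPS}. The inclusion
$R(G)\subseteq G(\ou)$ is proved as above. Let $c=c(d)$ be Zassenhaus'
bound for the derived length of solvable linear groups of degree $d$.
If $y\notin R(G)$, its normal closure is not solvable. So $y$ lies in a
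finitely generated subgroup $G_0$ in which its normal closure $Y$
satisfies $Y^{(c)}\ne1$. By Mal'cev's theorem \cite[Ch.~4]{We} there is
a homomorphism $\varphi$ from $G_0$ to $\GL_d$ of a finite field with
$\varphi(Y^{(c)})\ne1$. Then $\varphi(y)\notin R(\varphi(G_0))$. By
Theorem \ref{th:main} there is $x\in G_0$ with $\varphi(u_n(x,y))\ne1$
for all $n$.
\end{proof}

Our argument proves that $w$ and $f$ exist but does not exhibit them. In
particular, it leaves the following question open.

\begin{problem}
Find short explicit words with the properties stated in Theorem
\ref{th:main}.
\end{problem}

\begin{thebibliography}{BGGKPP}

\bibitem[Ba]{Ba} R.~Baer, {\it Engelsche Elemente Noetherscher Gruppen},
Math. Ann. {\bf 133} (1957), 256--270.

\bibitem[BBGKP]{BBGKP} T.~Bandman, M.~Borovoi, F.~Grunewald,
B.~Kunyavski\u\i, E.~Plotkin, {\it Engel-like characterization of
radicals in finite dimensional Lie algebras and finite groups},
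Manuscripta Math. {\bf 119} (2006), 465--481; arXiv:math/0411463.

\bibitem[BGK]{BGK} T.~Bandman, S.~Garion, B.~Kunyavski\u\i,
{\it Equations in simple matrix groups: algebra, geometry, arithmetic,
dynamics}, Cent. Eur. J. Math. {\bf 12} (2014); arXiv:1302.4667.

\bibitem[BGGKPP]{BGGKPP} T.~Bandman, G.-M.~Greuel, F.~Grunewald,
B.~Kunyavski\u\i, G.~Pfister, E.~Plotkin, {\it Identities for finite
solvable groups and equations in finite simple groups}, Compos. Math.
{\bf 142} (2006), 734--764.

\bibitem[BGKJ]{BGKJ} T.~Bandman, F.~Grunewald, B.~Kunyavski\u\i\ (with
an appendix by N.~Jones), {\it Geometry and arithmetic of verbal
dynamical systems on simple groups}, Groups Geom. Dyn. {\bf 4} (2010);
arXiv:0809.0369.

\bibitem[Bl]{Bl} R.~E.~Block, {\it Determination of the differentiably
simple rings with a minimal ideal}, Ann. of Math. {\bf 90} (1969),
433--459.

\bibitem[Bo]{Bo} A.~Borel, {\it On free subgroups of semi-simple
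groups}, Enseign. Math. {\bf 29} (1983), 151--164.

\bibitem[BWW]{BWW} J.~N.~Bray, J.~S.~Wilson, R.~A.~Wilson, {\it A
characterization of finite soluble groups by laws in two variables},
Bull. London Math. Soc. {\bf 37} (2005), 179--186.

\bibitem[BGH]{BGH} T.~C.~Burness, R.~M.~Guralnick, S.~Harper, {\it The
spread of a finite group}, Ann. of Math. {\bf 193} (2021), 619--687.

\bibitem[Ca]{Ca} R.~W.~Carter, {\it Finite Groups of Lie Type: Conjugacy
Classes and Complex Characters}, Wiley, 1985.

\bibitem[CGP]{CGP} B.~Conrad, O.~Gabber, G.~Prasad,
{\it Pseudo-reductive Groups}, 2nd ed., Cambridge Univ. Press, 2015.

\bibitem[FGG]{FGG} P.~Flavell, S.~Guest, R.~Guralnick,
{\it Characterizations of the solvable radical}, Proc. Amer. Math. Soc.
{\bf 138} (2010), 1161--1170.

\bibitem[GGKP]{GGKP} N.~Gordeev, F.~Grunewald, B.~Kunyavski\u\i,
E.~Plotkin, {\it A description of Baer--Suzuki type of the solvable
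radical of a finite group}, J. Pure Appl. Algebra {\bf 213} (2009),
250--258.

\bibitem[GLS]{GLS} D.~Gorenstein, R.~Lyons, R.~Solomon, {\it The
Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc.,
1998.

\bibitem[GK]{GK} R.~M.~Guralnick, W.~M.~Kantor, {\it Probabilistic
generation of finite simple groups}, J. Algebra {\bf 234} (2000),
743--792.

\bibitem[GKPS]{GKPS} R.~Guralnick, B.~Kunyavski\u\i, E.~Plotkin,
A.~Shalev, {\it Thompson-like characterizations of the solvable
radical}, J. Algebra {\bf 300} (2006), 363--375.

\bibitem[Ha]{Ha} P.~Hall, {\it The Eulerian functions of a group},
Quart. J. Math. {\bf 7} (1936), 134--151.

\bibitem[KL]{KL} P.~Kleidman, M.~Liebeck, {\it The Subgroup Structure of
the Finite Classical Groups}, Cambridge Univ. Press, 1990.

\bibitem[LS]{LS} M.~W.~Liebeck, J.~Saxl, {\it Minimal degrees of
primitive permutation groups, with an application to monodromy groups of
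covers of Riemann surfaces}, Proc. London Math. Soc. {\bf 63} (1991),
266--314.

\bibitem[Po]{Po} B.~Poonen, {\it Bertini theorems over finite fields},
Ann. of Math. {\bf 160} (2004), 1099--1127.

\bibitem[TGF]{TGF} D.~Towers, I.~Gutierrez, L.~Fernandez, {\it The
solvable graph of a finite-dimensional Lie algebra}, arXiv:2511.08290.

\bibitem[We]{We} B.~A.~F.~Wehrfritz, {\it Infinite Linear Groups},
Springer, 1973.

\bibitem[Wi]{Wi} J.~S.~Wilson, {\it Characterization of the soluble
radical by a sequence of words}, J. Algebra {\bf 326} (2011), 286--289.

\end{thebibliography}

\end{document}
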